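\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\epsilon}

\title{A short proof of convergence to a L\'evy process in the Skorohod $\cM_1$ and $\cM_2$ topologies for nonuniformly hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melbourne \& Varandas showed, for a wide class of nonuniformly hyperbolic systems, that a stable law for a first return time yields convergence of Birkhoff sums to a L\'evy process in the $\cM_1$ or $\cM_2$ topology. We give a short proof of their theorem. It needs no regular variation, spectral perturbation, point processes or general inducing theorems. We also recover their criteria for billiards with a cusp at a flat point.
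\end{abstract}

\section{Introduction}
\label{sec:intro}

Birkhoff sums for chaotic systems often behave like random walks. For finite horizon dispersing billiards, the central limit theorem and the weak invariance principle (WIP) go back to~\cite{BSC}. A cusp in the boundary traps the particle for long periods and changes the normalization from $n^{1/2}$ to $(n\log n)^{1/2}$~\cite{BCD}. When the curvature vanishes at the cusp, Jung \& Zhang~\cite{JZ} obtained the normalization $n^{1/\alpha}$, $\alpha\in(1,2)$, and a stable limit.

In the corresponding WIP, each jump of the limiting L\'evy process is built from many small steps. This rules out the Skorohod $\cJ_1$ topology. Melbourne \& Zweim\"uller~\cite{MZ} proved convergence in $\cM_1$ for intermittent maps. Melbourne \& Varandas~\cite{MV} then proved a general theorem, covering both $\cM_1$ and $\cM_2$, which starts from a stable law for a return time. Independently, Jung, P\`ene \& Zhang~\cite{JPZ} obtained $\cM_1$ convergence for billiards with several cusps, for observables of constant sign near each cusp. Later work~\cite{JMPVZ,FFMT} deals with failure of convergence in $\cM_2$ and with decorated limits, taking as input a $\cJ_1$ limit theorem for the first return map.

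In this paper we give a short proof of the main theorem of~\cite{MV}, stated below as Theorem~\ref{thm:levy}. The motivating application is the following.

\begin{example}\label{ex:JZ}
Let $Q$ be a dispersing billiard table of the type studied in~\cite{Zhang,JZ,MV}. Its boundary consists of $C^3$ curves $\Gamma_1,\dots,\Gamma_{n_0}$, $n_0\ge3$. The first two form a cusp, near which they have equations $z=\pm s^\beta/\beta$, $s\ge0$, with $\beta>2$. The collision map $T$ acts on $\Lambda=\partial Q\times[0,\pi]$, with arc length $r$ and angle $\theta$ as coordinates. It preserves the probability measure $\mu$ proportional to $\sin\theta\,dr\,d\theta$. Let $r'$, $r''$ be the coordinates of the vertex on $\Gamma_1$, $\Gamma_2$, and put $\alpha=\beta/(\beta-1)$.

For a H\"older observable $v:\Lambda\to\R$ of mean zero, set
\[
\tilde v(\theta)=\tfrac12\{v(r',\theta)+v(r'',\pi-\theta)\},\qquad
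I_v(\theta)=\int_0^\theta\tilde v(u)(\sin u)^{1/\alpha}\,du,
\]
and assume that $I_v(\pi)>0$. Let $W_n(t)=n^{-1/\alpha}\sum_{j<[nt]}v\circ T^j$. By~\cite{JZ}, $W_n(1)$ converges to a totally skewed $\alpha$-stable law. Let $Z$ be the L\'evy process having this law at time $1$. The next two results are~\cite[Theorems~1.3 and~1.4]{MV}.

\begin{thm}\label{thm:b1}
Weak convergence of $W_n$ to $Z$ in $(D[0,\infty),\cM_1)$ is equivalent to $I_v$ being nondecreasing, that is, to $\tilde v\ge0$.
\end{thm}

\begin{thm}\label{thm:b2}
If $0\le I_v\le I_v(\pi)$ on $[0,\pi]$, then $W_n\to_w Z$ in $(D[0,\infty),\cM_2)$.
\end{thm}
\end{example}

\paragraph{Strategy of proof}
As in~\cite{MV}, there are three spaces $Y\subset X\subset\Lambda$. The return time $\varphi$ to $X$ satisfies a stable law by hypothesis. The return to $Y$ takes time $R$ and has a Gibbs-Markov quotient. The argument runs as follows:
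\[
\begin{array}{c}\text{stable law}\\ \text{for $\varphi$ on $X$}\end{array}
\overset{(1)}{\Longrightarrow}
\begin{array}{c}\text{stable law}\\ \text{for $R$ on $Y$}\end{array}
\overset{(2)}{\Longrightarrow}
\begin{array}{c}\text{WIP in $\cJ_1$}\\ \text{on $Y$}\end{array}
\overset{(3)}{\Longrightarrow}
\begin{array}{c}\text{WIP in $\cM_i$}\\ \text{on $\Lambda$.}\end{array}
\]
The simplification lies in how each step is done.
\begin{enumerate}
\item[(1)] The Birkhoff sums of $\varphi$ are increasing, so a sum up to a random time can be squeezed between two sums up to deterministic times. This replaces the inducing theorem for stable laws in~\cite[Appendix~A]{MV}.
\item[(2)] Bounded distortion and the stable law give Aldous's tightness condition at once. In~\cite{MV}, one first recovers the tails of $R$ from Gou\"ezel's theorem~\cite{Gouezel} and then applies the point process results of Tyran-Kami\'nska~\cite{TK}. We never need these tails. To pass from $R$ to the induced observable, we can afford to lose logarithms, so a finite martingale approximation replaces the martingale-coboundary decomposition.
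\item[(3)] We compare the completed graphs of the processes on $Y$ and $\Lambda$ directly. One deterministic lemma handles the random time change and the excursions, in both topologies. It replaces two applications of the inducing theorem of~\cite{MZ} and its extension to $\cM_2$ in~\cite{MV}.
\end{enumerate}

The individual devices are classical. The squeeze in~(1) is familiar from renewal theory. Step~(2) adapts the proof, via Aldous's criterion, of Skorohod's theorem for random walks~\cite[Chapter~16]{Kallenberg}. Invariance principles for mixing arrays with infinitely divisible limits were studied by Samur~\cite{Samur}. For Gibbs-Markov maps, the closest work is that of Kocheim, P\"uhringer \& Zweim\"uller~\cite{KPZ}, who also use marginals and tightness but start from regularly varying tails. The martingale approximation is in the style of McLeish~\cite{McLeish}. Comparing graphs one excursion at a time is an idea from~\cite{MZ,MV}, where the time change is treated separately.

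Section~\ref{sec:prel} describes the setting and the standard results that we use, and Section~\ref{sec:results} states the main theorems. These are proved in Sections~\ref{sec:graphs}--\ref{sec:proof}. Section~\ref{sec:billiard} treats Example~\ref{ex:JZ}.

\paragraph{Notation}
We write $a\ll b$ or $a=O(b)$ if $|a|\le Cb$ for a constant $C$. The symbols $\wedge$ and $\vee$ denote minimum and maximum. The arrows $\to_w$, $\to_d$, $\to_p$ denote weak convergence, convergence in distribution and convergence in probability. H\"older functions are understood to be bounded.

\section{Preliminaries}
\label{sec:prel}

\subsection{Chernov-Markarian-Zhang framework}

Let $T$ be an ergodic measure-preserving map of a metric space $(\Lambda,d)$ with Borel probability measure $\mu$. Fix $X\subset\Lambda$ with $\mu(X)>0$ and let $\varphi:X\to\Z^+$ be the first return time. The map $f=T^\varphi$ is ergodic for $\mu_X=\mu|_X/\mu(X)$. Put $\bar\varphi=\int\varphi\,d\mu_X$.

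A \emph{Chernov-Markarian-Zhang structure}~\cite[Section~2]{MV} is a model of $f$ by a Young tower with exponential tails~\cite{Young}, in the manner of~\cite{Markarian,CZ}. We use the following properties.

\begin{itemize}
\item[(i)] There are $Y\subset X$ and $\tau:Y\to\Z^+$ such that $F=f^\tau$ maps $Y$ to itself and has an ergodic invariant probability measure $\mu_Y$. The function $\tau$ has exponential tails. With $\bar\tau=\int\tau\,d\mu_Y$,
\begin{equation}\label{eq:kac}
\int_Y\sum_{\ell<\tau}g\circ f^\ell\,d\mu_Y=\bar\tau\int_Xg\,d\mu_X\quad\text{for all $g\in L^1(X)$.}
\end{equation}
In particular $\mu_Y\le\bar\tau\mu_X$, so $\mu_Y$ is absolutely continuous with respect to $\mu_X$ and $\mu$.

\item[(ii)] The set $Y$ is partitioned into stable leaves $W^s_y$ with $F(W^s_y)\subset W^s_{Fy}$. The quotient of $F$ is a full branch Gibbs-Markov map~\cite{AD}. We lift its partition and its separation time $s(y,y')$ to $Y$. Let $\cB$ be the $\sigma$-algebra of measurable unions of leaves, so that $F^{-1}\cB\subset\cB$. Let $\cP_k\subset\cB$ be generated by the cylinders of length $k$.

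\item[(iii)] Both $\tau$ and $R=\sum_{\ell<\tau}\varphi\circ f^\ell$ are constant on partition elements. Note that $F=T^R$ and that $R$ has mean $\bar R=\bar\tau\bar\varphi$.

\item[(iv)] For H\"older $h:\Lambda\to\R$, let $H_h=\sum_{\ell<R}h\circ T^\ell$ on $Y$ and $\zeta=\E(H_h|\cB)$. There is $\gamma\in(0,1)$ such that
\begin{align}
|H_h(F^ky)-H_h(F^ky')|&\ll R(F^ky)\gamma^k &&\text{for $y'\in W^s_y$, $k\ge0$,}\label{eq:s}\\
|\zeta(y)-\zeta(y')|&\ll R(y)\gamma^{s(y,y')} &&\text{for $s(y,y')\ge1$.}\label{eq:u}
\end{align}
\end{itemize}

\begin{rmk}
In~\cite[Section~2]{MV}, contraction along leaves is displayed as $d(F^ky,F^ky')\ll\gamma^k$. It is used, in the proof of Lemma~6.2 there, together with the bound $|H_h(y)-H_h(y')|\ll R(y)d(y,y')^\eta$ on leaves, which is treated as a property of Young towers. The two combine to give~\eqref{eq:s}. We make this explicit because $T$ is only assumed measurable, so contraction under $F$ alone does not control the intermediate iterates.
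\end{rmk}

Birkhoff sums are written $v_n=\sum_{j<n}v\circ T^j$ on $\Lambda$, $\varphi_n=\sum_{j<n}\varphi\circ f^j$ on $X$, and $g_n=\sum_{j<n}g\circ F^j$ for functions $g$ on $Y$. Thus $R_n=\varphi_{\tau_n}$.

\subsection{Standard results}

Besides the ergodic theorem and basic facts about weak convergence, the proof of the main theorems uses the following four results.

\paragraph{Mixing of Gibbs-Markov maps~\cite[Section~1]{AD}.}
There are $C>0$ and $\gamma\in(0,1)$ such that, for $m,k\ge0$ and integrable $u$, $w$ measurable with respect to $\cP_m$, $\cB$ respectively,
\begin{equation}\label{eq:mix}
\Big|\int u\cdot w\circ F^{m+k}\,d\mu_Y-\int u\,d\mu_Y\int w\,d\mu_Y\Big|\le C\gamma^k|u|_1|w|_1.
\end{equation}
We use the same $\gamma$ here and in~(iv).

\paragraph{The Doob and von Bahr-Esseen inequalities~\cite{vBE}.}
For martingale differences $\xi_j$ and $p\in(1,2]$,
\begin{equation}\label{eq:mart}
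\E\max_{m\le n}|\xi_1+\dots+\xi_m|^p\le C_p\sum_{j\le n}\E|\xi_j|^p.
\end{equation}

\paragraph{Aldous's criterion~\cite{Aldous},~\cite[Theorems~16.10 and~16.11]{Kallenberg}.}
Let $A_n$, $A$ be c\`adl\`ag processes such that the finite-dimensional distributions of $A_n$ converge to those of $A$. Suppose that $A_n(\sigma_n+h_n)-A_n(\sigma_n)\to_p0$ whenever $\sigma_n$ are uniformly bounded stopping times for $A_n$ and $h_n\to0$ are positive constants. Then $A_n\to_wA$ in $(D[0,\infty),\cJ_1)$.

\paragraph{Eagleson's theorem~\cite{Eagleson},~\cite[Theorem~1]{Zw}.}
Let $S$ be an ergodic measure-preserving map of a probability space $(\Omega,\PP)$. Let $U_n$ take values in a separable metric space, with $\operatorname{dist}(U_n\circ S,U_n)\to_p0$. If $U_n\to_wU$ under one probability measure absolutely continuous with respect to $\PP$, then the same holds under every such measure.

\section{Statement of main results}
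\label{sec:results}

Let $T$ have a Chernov-Markarian-Zhang structure. Suppose that for some $\alpha\in(1,2)$ and some $\alpha$-stable law $G$,
\begin{equation}\label{eq:stable}
n^{-1/\alpha}(\varphi_n-n\bar\varphi)\to_dG\quad\text{on $(X,\mu_X)$.}
\end{equation}
Let $v:\Lambda\to\R$ be H\"older with mean zero, and put $V=v_\varphi$ on $X$. Suppose that
\begin{equation}\label{eq:Lp}
H:=V-I\varphi\in L^q(X)\quad\text{for some $I\ne0$ and $q>\alpha$.}
\end{equation}
Let $W$ be the L\'evy process with $W(1)=_dG$, and set
\[
W_n(t)=n^{-1/\alpha}v_{[nt]},\qquad Z=\bar\varphi^{-1/\alpha}IW.
\]
The shape of an excursion from $X$ is measured by
\begin{align*}
M_1&=\max_{1\le k\le\ell\le\varphi}(v_k-v_\ell)\wedge\max_{1\le k\le\ell\le\varphi}(v_\ell-v_k),\\
M_2&=\max_{0\le\ell\le\varphi}v_\ell-\min_{0\le\ell\le\varphi}v_\ell-|V|.
\end{align*}
The following are~\cite[Theorems~3.1 and~3.2]{MV}.

\begin{thm}[Stable law]\label{thm:stable}
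Under these assumptions, $n^{-1/\alpha}v_n\to_dZ(1)$ on $(\Lambda,\mu)$.
\end{thm}

\begin{thm}[WIP]\label{thm:levy}
Let $i\in\{1,2\}$ and assume in addition that
\begin{equation}\label{eq:M}
n^{-1/\alpha}\max_{j\le n}M_i\circ f^j\to_p0\quad\text{on $(X,\mu_X)$.}
\end{equation}
Then $W_n\to_wZ$ on $(\Lambda,\mu)$ in $(D[0,\infty),\cM_i)$.
\end{thm}

Replacing $v$ by $-v$ does not change $M_i$, so we assume from now on that $I>0$.

\section{Comparing completed graphs}
\label{sec:graphs}

The completed graph $\Gamma(x)$ of $x\in D[0,L]$ is the plane curve obtained by filling each jump with a vertical segment. The metric $d_{\cM_2}(x,z)$ is the Hausdorff distance between $\Gamma(x)$ and $\Gamma(z)$. The metric $d_{\cM_1}(x,z)$ is the infimum of the uniform distance between continuous, weakly order-preserving parametrizations of these curves. Both topologies are weaker than $\cJ_1$, and both metrics are bounded by the uniform distance. Restriction to $[0,K]$ is continuous at paths with no jump at $K$. For a limit without fixed discontinuities, weak convergence in $D[0,\infty)$ amounts to weak convergence in every $D[0,K]$. See~\cite{Whitt} for details.

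For a function $u$ on an interval $[a,b]$ of reals or of integers, define
\[
D_1(u)=\sup_{s\le t}\big(u(s)-u(t)\big),\qquad
D_2(u)=\sup_t\big\{(u(a)-u(t))\vee(u(t)-u(b))\big\}.
\]

\begin{lemma}\label{lem:graph}
Let $0=s_0<\dots<s_m\le L$ and $0=t_0<\dots<t_m\le L$. Let $x\in D[0,L]$ be a step function that is constant on $[s_m,L]$. Let $z$ equal $x(s_j)$ on $[t_j,t_{j+1})$ and $x(s_m)$ on $[t_m,L]$. Then for $i=1,2$,
\[
d_{\cM_i}(x,z)\le\max_{j\le m}|s_j-t_j|+\max_{j<m}(t_{j+1}-t_j)+\max_{j<m}D_i(x|_{[s_j,s_{j+1}]}).
\]
\end{lemma}

\begin{proof}
Cut $\Gamma(x)$ at the points $(s_j,x(s_j))$ and $\Gamma(z)$ at the points $(t_j,x(s_j))$. It suffices to compare corresponding pieces. The last pieces are horizontal segments at the same height, at distance $|s_m-t_m|$.

Fix $j<m$. The times of any two points on the two $j$th pieces differ by at most the sum of the first two terms in the bound, so only heights remain to be compared. Put $a=x(s_j)$, $b=x(s_{j+1})$ and $D=D_i(x|_{[s_j,s_{j+1}]})$. Let $w:[0,1]\to\R$ be the height along the piece of $\Gamma(x)$. It runs continuously from $a$ to $b$, interpolating the successive values of $x$. Hence $D_i(w)=D$ and
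\begin{equation}\label{eq:w}
a-D\le w\le b+D.
\end{equation}
The piece of $\Gamma(z)$ is horizontal at height $a$ and then vertical from $a$ to $b$. Since $w$ takes every value between $a$ and $b$, the case $i=2$ follows from~\eqref{eq:w}.

For $i=1$, we find a continuous monotone $\tilde w$ from $a$ to $b$ with $|w-\tilde w|\le D$. If $a\le b$, take $\tilde w(u)=b\wedge\max_{[0,u]}w$. If $a>b$, any choice works by~\eqref{eq:w}. Now traverse the horizontal part of $\Gamma(z)$ while waiting at the start of the piece of $\Gamma(x)$, and then follow $\tilde w$ and $w$ simultaneously.
\end{proof}

\section{Estimates for induced observables}
\label{sec:moment}

In this section and the next, the probability space is $(Y,\mu_Y)$. Define
\[
V^Y=v_R,\qquad H^Y=\sum_{\ell<\tau}H\circ f^\ell=V^Y-IR,\qquad H^*=\sum_{\ell<\tau}|H|\circ f^\ell.
\]
We have $H^*\le\tau\,(\sum_{\ell<\tau}|H|^q\circ f^\ell)^{1/q}$. The first factor has all moments, and the second lies in $L^q$ by~\eqref{eq:kac}. Fix $p\in(\alpha,q\wedge2)$. By H\"older's inequality,
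\begin{equation}\label{eq:H}
|H^Y|\le H^*\in L^p(Y).
\end{equation}

\begin{lemma}\label{lem:small}
Let $g=\tau-\bar\tau$ or $g=H^Y-\int H^Y\,d\mu_Y$. Then $n^{-1/\alpha}\max_{m\le n}|g_m|\to_p0$.
\end{lemma}

\begin{proof}
In both cases $g\in L^p$ has mean zero and, for $k\ge1$,
\[
|g\circ F^k-\E(g\circ F^k|\cB)|_1+|\E(g|\cB)-\E(g|\cP_k)|_1\ll\gamma^k.
\]
Indeed, the left side vanishes for $\tau$ and $R$, and for $V^Y$ the bound follows by averaging~\eqref{eq:s} and~\eqref{eq:u}. Applying~\eqref{eq:mix} to $u=\E(g|\cP_k)$, with $m=k$ and arbitrary $|w|\le1$, gives $|\E(u|F^{-2k}\cB)|_1\ll\gamma^k$. Hence $|\E(g|F^{-2k}\cB)|_1\ll\gamma^k$. Put
\[
\xi=\E(g\circ F^k|\cB)-\E(g\circ F^k|F^{-3k}\cB).
\]
The last term equals $\E(g|F^{-2k}\cB)\circ F^k$, so
\[
|g\circ F^k-\xi|_1\ll\gamma^k,\qquad|\xi|_p\le2|g|_p.
\]

Since $\xi$ is $\cB$-measurable and $\E(\xi|F^{-3k}\cB)=0$, the functions $\xi\circ F^{3kj}$, $0\le j<n$, are martingale differences when read in reverse order. A forward partial sum is a difference of two reversed ones. By~\eqref{eq:mart}, the largest partial sum has $L^p$ norm $O(n^{1/p})$, uniformly in $k$. Splitting the Birkhoff sums of $\xi$ into residue classes modulo $3k$, we obtain
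\[
\big|\max_{m\le n}|g_m|\big|_1=\big|\max_{m\le n}|g_m\circ F^k|\big|_1\ll kn^{1/p}+n\gamma^k.
\]
Take $k=[(\log n)^2]$.
\end{proof}

\begin{lemma}\label{lem:drop}
Let $D_i^Y=D_i(v_0,\dots,v_R)$. Then $D_i^Y\ll1+H^*+\max_{\ell<\tau}M_i\circ f^\ell$.
\end{lemma}

\begin{proof}
On $X$, put $D_i^X=D_i(v_0,\dots,v_\varphi)$. Since $I>0$, we have $-V\le|H|$. Therefore
\[
D_2^X\le\max_\ell(-v_\ell)+\max_\ell(v_\ell-V)=M_2+|V|-V\le M_2+2|H|.
\]
Next let $U=\max_{0\le k\le\ell\le\varphi}(v_\ell-v_k)$. The identity $v_k-v_\ell=v_k+(V-v_\ell)-V$ gives $D_1^X\le2U+|H|$, so
\[
D_1^X\le2(D_1^X\wedge U)+|H|\le2M_1+2|v|_\infty+|H|.
\]
Finally, a stretch of an excursion from $Y$ consists of complete excursions from $X$ and at most two incomplete ones. The complete ones lower the sum by at most $H^*$ in total. When $i=2$, the stretch begins at $0$ or ends at $R$, so an incomplete part is an initial or final part of an excursion from $X$. Hence in both cases $D_i^Y\le H^*+2\max_{\ell<\tau}D_i^X\circ f^\ell$.
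\end{proof}

\section{Limit laws on $Y$}
\label{sec:Y}

Put $S_m=R_m-m\bar R$ and $A_n(t)=n^{-1/\alpha}S_{[nt]}$. Note that $S_m$ is $\cP_m$-measurable.

\begin{lemma}\label{lem:R}
$n^{-1/\alpha}S_n\to_d\bar\tau^{1/\alpha}G$.
\end{lemma}

\begin{proof}
Since $|\varphi_n\circ f-\varphi_n|$ is bounded in $L^1(X)$, Eagleson's theorem shows that~\eqref{eq:stable} holds under $\mu_Y$. Fix $\eps>0$ and let $m^\pm=[n\bar\tau\pm\eps n^{1/\alpha}]$. By Lemma~\ref{lem:small}, $m^-\le\tau_n\le m^+$ with probability tending to one. Since $\varphi>0$, on this event
\[
\varphi_{m^-}-n\bar R\le S_n\le\varphi_{m^+}-n\bar R.
\]
After division by $n^{1/\alpha}$, the outer terms converge in distribution to $\bar\tau^{1/\alpha}G-\eps\bar\varphi$ and $\bar\tau^{1/\alpha}G+\eps\bar\varphi$. Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:J1}
$A_n\to_w\bar\tau^{1/\alpha}W$ in $(D[0,\infty),\cJ_1)$.
\end{lemma}

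\begin{proof}
Fix $0=t_0<\dots<t_l$. Delete the first $k=[\log n]$ summands from each increment $A_n(t_j)-A_n(t_{j-1})$. This changes it by $O(kn^{-1/\alpha})$ in $L^1$. By~\eqref{eq:mix}, the joint characteristic function of the shortened increments is within $O(\gamma^k)$ of the product of the individual ones. By stationarity and Lemma~\ref{lem:R}, the increments therefore converge to independent variables with laws $(\bar\tau(t_j-t_{j-1}))^{1/\alpha}G$. Their sum has law $(\bar\tau t_l)^{1/\alpha}G$, so $G$ is strictly stable and these are the increments of $\bar\tau^{1/\alpha}W$.

Let $\sigma_n$, $h_n$ be as in Aldous's criterion, and let $\eps>0$. Define
\[
E_n=\{|S_{[nh_n]}|\vee|S_{[nh_n]+1}|>\eps n^{1/\alpha}\}.
\]
The sequence $\ell^{-1/\alpha}S_\ell$ is tight and $h_n\to0$, so $\mu_Y(E_n)\to0$. The event $B_m=\{[n\sigma_n]=m\}$ lies in $\cP_m$. By~\eqref{eq:mix} with $k=0$,
\[
\mu_Y\big(|A_n(\sigma_n+h_n)-A_n(\sigma_n)|>\eps\big)\le\sum_m\mu_Y(B_m\cap F^{-m}E_n)\le(1+C)\mu_Y(E_n)\to0.\qedhere
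\]
\end{proof}

\begin{cor}\label{cor:Z}
Let $Z_n(t)=n^{-1/\alpha}V^Y_{[nt/\bar R]}$. Then $Z_n\to_wZ$ in $(D[0,\infty),\cJ_1)$.
\end{cor}

\begin{proof}
By Kac's formula and~\eqref{eq:kac}, $V^Y$ has mean zero, so $V^Y=I(R-\bar R)+H^Y-\int H^Y\,d\mu_Y$. By Lemma~\ref{lem:small}, $Z_n-IA_n(\cdot/\bar R)\to_p0$ uniformly on bounded intervals. Apply Lemma~\ref{lem:J1}, noting that $\bar\tau^{1/\alpha}W(\cdot/\bar R)=_d\bar\varphi^{-1/\alpha}W$.
\end{proof}

\section{Proof of Theorems~\ref{thm:stable} and~\ref{thm:levy}}
\label{sec:proof}

We have $\sup_t|W_n(t)\circ T-W_n(t)|\le2|v|_\infty n^{-1/\alpha}$. By Eagleson's theorem, it suffices to prove both theorems under $\mu_Y$. On $Y$ we have $V^Y_m=v_{R_m}$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Define $N$ by $R_N\le n<R_{N+1}$. Then $N/n\to1/\bar R$ almost surely. If $x_n\to x$ in $\cJ_1$, $t_n\to t$ and $x$ is continuous at $t$, then $x_n(t_n)\to x(t)$. Since $W$ has no fixed discontinuities, Corollary~\ref{cor:Z} and Lemma~\ref{lem:J1} give
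\begin{align*}
n^{-1/\alpha}v_{R_N}&=Z_n(\bar RN/n)\to_dZ(1),\\
n^{-1/\alpha}(R\circ F^N-\bar R)&=A_n((N+1)/n)-A_n(N/n)\to_p0.
\end{align*}
The result follows because $|v_n-v_{R_N}|\le|v|_\infty R\circ F^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
Fix $K>1$ and put $m=[nK/\bar R]$. Consider the stopped processes
\[
x_n(t)=W_n(t\wedge(R_m/n)),\qquad z_n(t)=Z_n(t\wedge K),\qquad0\le t\le K+1.
\]
With probability tending to one, $|R_m/n-K|<1$. On this event, Lemma~\ref{lem:graph} applies with $s_j=R_j/n$ and $t_j=j\bar R/n$. Together with Lemma~\ref{lem:drop}, it gives
\[
d_{\cM_i}(x_n,z_n)\ll\frac{1+\max_{j\le m}|S_j|}{n}
+\frac{1+\max_{j<m}H^*\circ F^j}{n^{1/\alpha}}
+\frac{\max_{\ell<\tau_m}M_i\circ f^\ell}{n^{1/\alpha}}.
\]
The first term tends to zero by the ergodic theorem. The second has $L^p$ norm $O(n^{1/p-1/\alpha})$ by~\eqref{eq:H}. The third tends to zero in probability by~\eqref{eq:M}, because $\mu_Y\le\bar\tau\mu_X$ and $\tau_m/n$ converges almost surely to a constant.

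By Corollary~\ref{cor:Z}, $z_n\to_wZ(\cdot\wedge K)$ in $\cJ_1$ and hence in $\cM_i$. So $x_n$ has the same limit in $(D[0,K+1],\cM_i)$. With probability tending to one, $x_n=W_n$ on $[0,K-1]$. Thus $W_n\to_wZ$ in $(D[0,K-1],\cM_i)$, and $K$ is arbitrary.
\end{proof}

\section{Billiards with cusps at flat points}
\label{sec:billiard}

We return to Example~\ref{ex:JZ}, with $X=(\Gamma_3\cup\dots\cup\Gamma_{n_0})\times[0,\pi]$. For $x\in X$, the $N=\varphi(x)-1$ collisions $T^jx$, $1\le j\le N$, alternate between $\Gamma_1$ and $\Gamma_2$. Let $s_j$ be the $s$-coordinate of the $j$th collision and put $a_j=\arctan(s_j^{\beta-1})$. Let $\theta_j\in[0,\pi]$ be the angle between the outgoing velocity and the direction along the wall towards the vertex. We label the walls so that the angular coordinate of $T^jx$ is $\theta_j$ on $\Gamma_1$ and $\pi-\theta_j$ on $\Gamma_2$. (The other labelling replaces $\tilde v(\theta)$ by $\tilde v(\pi-\theta)$, which does not affect Theorems~\ref{thm:b1} and~\ref{thm:b2}.)

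As in~\cite{MV}, we take the following facts from the billiards literature.\footnote{Numbering for~\cite{JZ} follows the arXiv version. That paper assumes that the trajectory leaving the cusp along the axis meets the opposite wall perpendicularly. This assumption is dropped in~\cite{JPZ}.}
\begin{itemize}
\item[(B1)] The map $T$ has a Chernov-Markarian-Zhang structure over $X$~\cite{Zhang}.
\item[(B2)] Condition~\eqref{eq:stable} holds with $G$ totally skewed to the right. Moreover, $\mu_X(\varphi>t)\ll t^{-\alpha}$ and $\liminf_n\mu_X(\max_{j\le n}\varphi\circ f^j>n^{1/\alpha})>0$ \cite[Theorem~3.1, Lemma~2.2, Section~3.2]{JZ}.
\item[(B3)] For large $N$, all $N$ collisions occur where the walls are $z=\pm s^\beta/\beta$, and $\theta_1+(\pi-\theta_N)+\max_ja_j\ll N^{-\alpha/(\alpha+1)}$ (\cite[Lemma~2.1]{JZ} and time reversal).
\end{itemize}

Let $\Theta(\theta)=\int_0^\theta(\sin u)^{1/\alpha}\,du$. The next result is a form of~\cite[Proposition~8.1]{MV}. We include a proof, based on the approximate invariant $s^\beta\sin\theta$ used in~\cite{Zhang,JZ} following~\cite{CM}.

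\begin{prop}\label{prop:profile}
There is $\delta\in(0,1)$ with the following property. For almost every $x\in X$ there are angles $0=\theta_0\le\dots\le\theta_\varphi=\pi$, with gaps $O(\varphi^{-\delta})$, such that
\[
v_\ell=\varphi\,I_v(\theta_\ell)/\Theta(\pi)+O(\varphi^{1-\delta})\quad\text{for $0\le\ell\le\varphi$.}
\]
The implied constants are independent of $x$ and $\ell$.
\end{prop}

\begin{proof}
For bounded $\varphi$ any choice of angles works. So let $N$ be large and use the angles $\theta_1,\dots,\theta_N$ defined above. The $j$th flight makes angle $\psi_j=\theta_j+a_j$ with the negative $s$-axis. Hence
\begin{equation}\label{eq:refl}
\theta_{j+1}=\theta_j+a_j+a_{j+1},\qquad\beta(s_j-s_{j+1})=(s_j^\beta+s_{j+1}^\beta)\cot\psi_j.
\end{equation}
The bound on the gaps follows from~(B3).

Put $\eps_j=1/(j\wedge(N+1-j))$. If $\theta_j\le\pi/2$, then $s_1\ge\dots\ge s_j$ by~\eqref{eq:refl}, so $\theta_j\ge2(j-1)a_j$. Likewise, $\pi-\theta_j\ge2(N-j)a_j$ if $\theta_j\ge\pi/2$. Thus
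\[
a_j\ll\eps_j\sin\theta_j\quad\text{for $1<j<N$.}
\]
Fix a large constant $k$ and let $k\le j\le N-k$. The last bound and~\eqref{eq:refl} show first that $\sin\theta=(1+O(\eps_j))\sin\theta_j$ on $[\theta_j,\theta_{j+1}]$, and then that $s_{j+1}/s_j$ and $a_{j+1}/a_j$ are $1+O(\eps_j)$. Using~\eqref{eq:refl} again,
\begin{align*}
\log(s_{j+1}^\beta/s_j^\beta)&=-2a_j\cot\psi_j+O(\eps_j^2),\\
\log(\sin\theta_{j+1}/\sin\theta_j)&=\int_{\theta_j}^{\theta_{j+1}}\cot u\,du=2a_j\cot\psi_j+O(\eps_j^2).
\end{align*}
Add these and sum between $j$ and $[N/2]$. This gives $s_j^\beta\sin\theta_j=J(1+O(\eps_j))$ with $J>0$ independent of $j$. Since $\beta-1=\beta/\alpha$,
\[
\Theta(\theta_{j+1})-\Theta(\theta_j)=2a_j(\sin\theta_j)^{1/\alpha}(1+O(\eps_j))=2J^{1/\alpha}(1+O(\eps_j)).
\]
By~(B3), the increments with $j<k$ or $j>N-k$ total $O(1/N)$. Summing over $j$ yields $2J^{1/\alpha}=\Theta(\pi)N^{-1}(1+O(N^{-1}\log N))$.

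Now $dI_v=\tilde v\,d\Theta$ and $v$ is H\"older. So for some $\delta\in(0,1)$ and $k\le j\le N-k$,
\begin{align*}
N\{I_v(\theta_{j+1})-I_v(\theta_j)\}/\Theta(\pi)&=\tilde v(\theta_j)+O(\eps_j+N^{-\delta}),\\
\tfrac12\{v(T^jx)+v(T^{j+1}x)\}&=\tilde v(\theta_j)+O(N^{-\delta}),
\end{align*}
where the second line uses~(B3) and the alternation of the walls. For the remaining $O(1)$ values of $j$, both left sides are bounded. Sum over $j<\ell$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:b1} and~\ref{thm:b2}]
By~(B2), $\varphi^{1-\delta}\in L^q(X)$ for some $q>\alpha$. Proposition~\ref{prop:profile} with $\ell=\varphi$ therefore gives~\eqref{eq:Lp} with $I=I_v(\pi)/\Theta(\pi)$. By Theorem~\ref{thm:stable}, the processes called $Z$ in Sections~\ref{sec:intro} and~\ref{sec:results} have the same law.

If $I_v$ is nondecreasing, the proposition gives $M_1\ll\varphi^{1-\delta}$. If $0\le I_v\le I_v(\pi)$, it gives $M_2\ll\varphi^{1-\delta}$. In each case $|\max_{j\le n}M_i\circ f^j|_q\ll n^{1/q}$, so~\eqref{eq:M} holds and Theorem~\ref{thm:levy} applies.

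For necessity in Theorem~\ref{thm:b1} we argue as in~\cite{MV}. Suppose that $I_v$ is not nondecreasing. By the proposition, there is $c>0$ such that $D_1^X\ge c\varphi$ whenever $\varphi$ is large. Fix $\kappa\in(1/\alpha,1)$ and $K=2\bar\varphi$. By~(B2) and the ergodic theorem, the event
\[
n^{1/\alpha}<\max_{j\le n}\varphi\circ f^j\le n^\kappa,\qquad\varphi_{n+1}\le Kn
\]
has $\mu$-measure bounded below for large $n$. On this event, $W_n$ falls by at least $c$ within a subinterval of $[0,K]$ of length at most $n^{\kappa-1}$.

Let $C_h$ be the set of $x\in D[0,K]$ such that some point of $\Gamma(x)$ is followed, at most time $h$ later, by a point lower by at least $c$. Completed graphs are compact, so $C_h$ is closed in $\cM_1$, and every path in $\bigcap_{h>0}C_h$ has a downward jump. If $W_n\to_wZ$ in $\cM_1$, the portmanteau theorem gives $\inf_h\PP(Z\in C_h)>0$. This is impossible, since $Z$ jumps only upwards.
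\end{proof}

\end{document}
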